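# Universal Rydberg Line Shapes and Exact Quasiparticle Exponents in a Bardeen–Cooper–Schrieffer Superfluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** The absorption spectrum of a Rydberg atom in a Fermi superfluid has so far been obtained by evaluating functional determinants numerically. Here we solve this problem analytically in the limit of a small pairing gap, without expanding in the impurity potential. We prove power laws for the weights of the atomic and trimer lines. We also show that the crossover from the orthogonality catastrophe to a polaron depends only on the phase shifts at the Fermi surface, with each partial wave contributing a twist-field correlator of the massive Dirac fermion. The dimer line and the pair-breaking sideband follow in closed form. The line positions hold at every gap strength and give a measure of the gap that needs no normal-state reference spectrum.

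---

A static impurity that is suddenly coupled to a Fermi sea leaves no quasiparticle behind. Its spectrum consists of power-law edges, one for each occupation of its bound states [1–3]. A superfluid gap $\Delta$ removes the soft excitations responsible for this orthogonality catastrophe (OC). For x-ray absorption in superconductors, the effect was studied at second order in the potential [4] and by a weak-coupling resummation that omits the OC [5]. For a heavy impurity in a BCS gas, Wang, Liu, and Hu found numerically that the residue scales as a power of $\Delta$, with exponents close to the normal-state ones but not exactly equal to them [6].

Rydberg impurities add molecular bound states that can break or capture Cooper pairs [7]. Ramos Rodríguez, Gievers, and Schmidt computed the resulting spectra in three dimensions [8]. They found that the dimer line moves by approximately $\Delta$, identified an exponent for the quasiparticle weight from fits, and left anomalous shifts of weakly bound molecules unexplained.

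In this Letter, we derive the positions, exponents, and shapes of these lines from the microscopic model. The limiting function is known in integrable field theory [9–11]. Our contribution is the proof that it governs a finite-range impurity with bound states in a superfluid. The closest mathematical work concerns spectral densities of regularized Fermi projections [12]. All proofs are given in the Supplemental Material.

*Model*—We use the model of Ref. [8] in infinite volume. It describes a balanced gas at zero temperature, with uniform gap $\Delta$ and fixed chemical potential $\mu>0$. With $\hbar=2m=1$, the optical excitation changes the Bogoliubov–de Gennes operator

$$\begin{pmatrix}h&\Delta\\ \Delta&-h\end{pmatrix}$$

from $h=h_0=-\nabla^2-\mu$ to $h=h_0+V$. We assume that $V$ is radial, that $|V(r)|\le Ce^{-cr}$, and that there is no resonance or bound state at zero energy. Its sign and strength are otherwise arbitrary.

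In a basis of real spherical harmonics, the problem splits into independent channels $(\ell,m)$. The phase shifts $\delta_\ell$ are continuous and vanish at infinite energy. Partial wave $\ell$ has $n_\ell$ bound orbitals.

*Rydberg atom spectroscopy*—Because both spins see the same potential, pairing is diagonal in the eigenbasis of $h$ [13]. A bound orbital $b$ with eigenvalue $\xi_b<-\mu$ is therefore a closed subsystem. Its levels are $0$, $E_b$ (twice), and $2E_b$, where $E_b=(\xi_b^2+\Delta^2)^{1/2}$. After their limits at $\Delta=0$, we call these levels filled, singly occupied, and empty.

The occupations are conserved, so the spectrum is a sum of *branches*. In the atomic branch (A), all bound orbitals are empty. In the dimer (D) and trimer (T) branches, one orbital is singly occupied or filled, respectively. Spin conservation forces the dimer to carry a continuum quasiparticle. The trimer line and the dimer threshold thus lie at

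$$\omega_T=\omega_A-2E_b,\qquad \omega_D=\omega_A-E_b+\Delta. \tag{1}$$

For every orbital and every gap strength, it follows that

$$\Delta=\omega_D-\tfrac12(\omega_A+\omega_T). \tag{2}$$

A related combination of line positions was proposed for magnetic impurities at finite temperature [6]. Equation (1) also determines the anomalous shifts of Ref. [8]. Measured from the atomic line, they are

$$\delta_D=\sqrt{\xi_b^2+\Delta^2}-|\xi_b|,\qquad \delta_T=2\delta_D .$$

States containing a continuum quasiparticle contribute an absolutely continuous spectrum. Hence there is no sharp line above $\omega_A$. By the Riemann–Lebesgue lemma, the oscillation at $2\Delta$ in the fit of Ref. [8] must decay in an infinite system.

*Orthogonality catastrophe*—Consider one channel and a branch $B$ in which $n_e$ bound orbitals are empty and the others are filled. Let $z_B$ be the weight of its sharp line. Let $S_B(\tau)$ be its imaginary-time Ramsey signal, that is, the Laplace transform of its spectral measure with respect to the energy of the continuum quasiparticles. We define $S_D$ in the same way. Set

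$$\nu=\delta_\ell(\mu)/\pi-n_e ,$$

and introduce the Fredholm determinant on the real line

$$d_\nu(s)=\det\!\left(1+iR_\nu e^{-s\cosh\beta}\right),\qquad
R_\nu(\beta,\beta')=\frac{\sin\pi\nu}{2\pi}\,\frac{e^{-\nu(\beta+\beta')}}{\cosh\frac{\beta+\beta'}2}. \tag{3}$$

We call the branch *regular* if the overlap operator between the free Fermi sea and the occupied normal-state orbitals of the branch is invertible, in the sense of Sec. S3. This condition does not involve $\Delta$. It excludes accidental zeros of a Franck–Condon factor.

**Theorem.** *Let $B$ be regular with $|\nu|<1$, and set $\varepsilon=(1-|\nu|)/5$. There is a constant $C_B>0$ such that, as $\Delta\to0$ at fixed $s>0$,*

$$z_B=C_B\,\Delta^{2\nu^2}\left[1+O(\Delta^\varepsilon)\right], \tag{4}$$

$$S_B(s/\Delta)/z_B=|d_\nu(s)|^2+O(\Delta^\varepsilon). \tag{5}$$

*If the atomic branch has $-1<\nu<0$, and both it and the trimer branch are regular, then*

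$$\frac{S_D(s/\Delta)}{\sqrt{z_Az_T}}\longrightarrow 2\,\mathrm{Im}\!\left[\overline{d_\nu(s)}\,d_{\nu+1}(s)\right]. \tag{6}$$

Regularity is generic in the following sense. Write $\nu_\ell=\delta_\ell(\mu)/\pi-n_\ell$.

**Proposition.** *If $|\nu_\ell|<1$ for all $\mu\in(0,\mu_*)$, the atomic branch is regular there except at isolated values of $\mu$. If $-1<\nu_\ell<0$ on this interval, the same holds for the trimer branch of the deepest orbital.*

Now suppose that the atomic branch satisfies the hypotheses in every channel. Its total signal and total weight obey

$$\frac{S_A^{\rm tot}(s/\Delta)}{Z_A}\to\prod_{\ell=0}^\infty|d_{\nu_\ell}(s)|^{2(2\ell+1)},\qquad
\frac{\ln Z_A}{\ln\Delta}\to2\alpha,\qquad \alpha=\sum_\ell(2\ell+1)\nu_\ell^2. \tag{7}$$

With finitely many partial waves, as in Ref. [8], the ratio $Z_A/\Delta^{2\alpha}$ converges to a positive constant. Equation (9) of Ref. [8] gives the exponent as $\alpha$. It agrees with Eq. (7) if its sum also runs over spin and its phase shifts are reduced by $n_\ell\pi$.

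Under the hypotheses of Eq. (6), the total trimer weight $Z_T=(2\ell+1)Z_Az_T/z_A$ satisfies

$$Z_T/Z_A\simeq \mathrm{const}\times\Delta^{2+4\nu_\ell}. \tag{8}$$

The relative probability of capturing an intact pair therefore grows with the gap for $\nu_\ell>-1/2$ and falls with it for $\nu_\ell<-1/2$.

The Fredholm series of $|d_\nu|^2$ is the form-factor series for two conjugate $U(1)$ twist fields of a Dirac fermion with mass $\Delta$. This is a Sato–Miwa–Jimbo tau function [9–11]. For $|\nu|<1/2$, its known short-distance behavior is [14,15]

$$|d_\nu(s)|^2\simeq[G(1+\nu)G(1-\nu)]^2\,(s/2)^{-2\nu^2},\qquad s\to0,$$

where $G$ is the Barnes function. Equation (5) thus joins the OC power law to the polaron plateau and fixes the ratio of their amplitudes.

*Line shapes*—We normalize the absorption spectrum by $\int A\,d\omega=2\pi$. The theorem implies that each normalized branch converges when integrated over windows of width proportional to $\Delta$. Other branches may add a background in these windows.

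For the dimer, write $\omega-\frac12(\omega_A+\omega_T)=\Delta\cosh\beta$ with $\beta>0$. For $\cosh\beta<3$, the limiting profile is

$$A_D(\omega)=\frac{8|\sin\delta_\ell|}{\Delta}\sqrt{(2\ell+1)Z_AZ_T}\;\frac{\cosh[(2\nu_\ell+1)\beta]}{\sinh\beta}. \tag{9}$$

The height of the dimer line is fixed by the two sharp lines. As $\nu_\ell\to0$, its shape reduces to the BCS density of states, which is the weak-coupling result of Ref. [5]. The powers of $e^\beta$ match the form factors of fermionic twist fields, whose correlators obey algebraic relations similar to Eq. (6) [11].

For $2\Delta<\Omega=\omega-\omega_A<4\Delta$, the limiting pair-breaking sideband is

$$A_A(\omega)=\frac{2Z_A}{\pi}\sum_\ell(2\ell+1)\sin^2\delta_\ell\int_{2\Delta\cosh\sigma<\Omega}\frac{\cosh(4\nu_\ell\sigma)\,d\sigma}{\cosh^2\!\sigma\,\sqrt{\Omega^2-4\Delta^2\cosh^2\sigma}}. \tag{10}$$

It begins with a step of height $(Z_A/\Delta)\sum_\ell(2\ell+1)\sin^2\delta_\ell$. This step measures the scattering cross section of the Rydberg atom at the Fermi energy.

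*Conclusion*—At weak pairing, the profiles of the Rydberg lines depend only on $\Delta$ and the Fermi-surface phase shifts. The remaining details of the potential enter through the binding energies and the constants $C_B$, which we have not computed. The theorem concerns a static impurity and a uniform mean-field gap. It does not cover branches with $|\nu|\ge1$, and we have not evaluated the phase shifts for the mixture considered in Ref. [8].

---

# Supplemental Material

Section S1 expresses the branches as determinants. Section S2 solves a reference problem with constant phase shift. Sections S3 and S4 compare the two problems and prove the theorem. Section S5 proves the proposition, and Sec. S6 derives Eqs. (7), (9), and (10). Except in Sec. S5, we set $\mu=1$.

## S1. Absorption spectrum

### Scattering states

Fix a channel and write $\xi=k^2-\mu$. Let $\phi_\xi$ and $\psi_\xi$ be the real, energy-normalized radial eigenfunctions of $h_0$ and $h$. Let $\psi_b$ be the bound orbitals. We multiply $\psi_\xi$ by $(-1)^{n_e}$, so that its phase shift is $\vartheta=\delta_\ell-\pi n_e$. At the Fermi level, $\vartheta(\xi=0)=\pi\nu$.

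Let $O$ be the orthogonal change of basis from the $\psi$'s to the $\phi$'s. Standard radial scattering theory [16] gives its continuum block,

$$O(\xi,\xi')=\cos\vartheta\,\delta(\xi-\xi')+\mathrm P\frac{K(\xi,\xi')}{\xi'-\xi},\qquad K(\xi,\xi)=-\frac{\sin\vartheta(\xi)}\pi. \tag{S1}$$

Here $K(\xi,\xi')=\langle a(\xi),a'(\xi')\rangle$, with

$$a(\xi)=|V|^{1/2}\phi_\xi,\qquad a'(\xi)=\mathrm{sgn}(V)|V|^{1/2}\psi_\xi .$$

Under our assumptions, $a$ and $a'$ are bounded in $L^2(dr)$ uniformly in $\xi$, and they are smooth near $\xi=0$. Moreover, $K$ equals $(kk')^{\ell+1/2}$ times a function that is real analytic in $(k^2,k'^2)\in[0,\infty)^2$.

The bound columns of $O$ are $O_b(\xi)=\langle\phi_\xi|V|\psi_b\rangle/(\xi_b-\xi)$. They are bounded, and $\xi O_b\in L^2$.

### Bogoliubov transformation

Introduce the rapidity $\beta$ and the coherence factors by

$$\xi=\Delta\sinh\beta,\quad E=\Delta\cosh\beta,\quad u^2=\frac{e^{\beta}}{2\cosh\beta},\quad v^2=\frac{e^{-\beta}}{2\cosh\beta}.$$

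The quasiparticles are $\gamma_\uparrow=uc_\uparrow+vc^\dagger_\downarrow$ and $\gamma_\downarrow=uc_\downarrow-vc^\dagger_\uparrow$. For an empty bound orbital, we replace $(u_b,v_b)$ by $(v_b,-u_b)$. The final-state vacuum $|B\rangle$ is then the sharp-line state of the branch.

The initial annihilators are $M\gamma_\uparrow-L\gamma_\downarrow^\dagger$ and $M\gamma_\downarrow+L\gamma^\dagger_\uparrow$, where

$$M=uOu+vOv,\qquad L=uOv-vOu .$$

Since $M+iL=(u-iv)O(u+iv)$ is unitary,

$$M^\top M=1-L^\top L,\qquad MM^\top=1-LL^\top,\qquad ML^\top=LM^\top. \tag{S2}$$

We pass unitarily from $L^2(d\xi)$ to $L^2(d\beta)$ and use $\xi-\xi'=2\Delta\cosh\frac{\beta+\beta'}2\sinh\frac{\beta-\beta'}2$. The continuum kernel of $L$ becomes

$$L(\beta,\beta')=-\frac{K(\xi,\xi')}{2\cosh\frac{\beta+\beta'}2}. \tag{S3}$$

**Lemma 1.** *Let $\varepsilon>0$ and $|c|+2\varepsilon<1/2$. Suppose that two Hilbert-space-valued functions satisfy $\|F(\beta)\|\le e^{\varepsilon|\beta|}$ and $\|F'(\beta)\|\le e^{-3\varepsilon|\beta|}$. Then the kernel*

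$$e^{c(\beta+\beta')}\langle F(\beta),F'(\beta')\rangle\big/\cosh\tfrac{\beta+\beta'}2$$

*has trace norm at most $C(c,\varepsilon)$.*

*Proof.* Write $F=(e^{2\varepsilon\beta}+e^{-2\varepsilon\beta})F_1$ and $e^{\pm2\varepsilon\beta}=e^{\pm2\varepsilon(\beta+\beta')}e^{\mp2\varepsilon\beta'}$. Both $F_1$ and $e^{\mp2\varepsilon\beta'}F'$ are square integrable. The functions $e^{(c\pm2\varepsilon)t}/\cosh(t/2)$ have integrable Fourier transforms. Expanding them in $e^{ip(\beta+\beta')}$ expresses the operator as a convergent integral of products of two Hilbert–Schmidt operators. ∎

At fixed $\Delta$, physical rapidities are bounded below. Lemma 1 with $c=1/4$ therefore shows that $L$ is trace class. In particular $L$ is Hilbert–Schmidt, which is the condition for the two vacua to lie in the same Fock space [17]. By (S2), $M$ is Fredholm of index zero.

If $M$ is invertible, then $R=M^{-1}L$ is symmetric, and the initial state is

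$$\sqrt{z_B}\,\exp\Big(\sum R_{jk}\gamma^\dagger_{j\uparrow}\gamma^\dagger_{k\downarrow}\Big)|B\rangle .$$

Let $w=e^{-\tau E}$ on the continuum and $w=0$ on bound orbitals. The Cauchy–Binet formula gives

$$z_B=\det(M^\top M),\qquad S_B=z_B\det(1+RwRw)=z_B|d_B|^2,\qquad d_B=\det(1+iRw). \tag{S4}$$

### Dimer

Start from the atomic vacuum and give one orbital the real weight $w_b=x$. Then

$$z_A|\det(1+iR_Aw)|^2=S_A+xS_D+x^2S_T .$$

The determinant is linear in $x$, with constant term $d_A$. Its slope is $i$ times the determinant of $1+iR_Aw|_{x=0}$ with column $b$ replaced by column $b$ of $R_A$.

Column $b$ of $M_T$ is minus column $b$ of $L_A$, while the other columns of $M$ and $L$ agree in the two branches. (The sign convention for $\psi_\xi$ affects neither $z_B$ nor $d_B$.) The slope is therefore

$$-i\det\!\left[M_A^{-1}(M_T+iL_Tw|_{x=0})\right]=i(R_A)_{bb}\,d_T .$$

The same relation at $w=0$ gives $z_T=z_A(R_A)_{bb}^2$. Since $S_D\ge0$, we obtain the exact identity

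$$S_D=2\sqrt{z_Az_T}\,\big|\mathrm{Im}(\bar d_Ad_T)\big|. \tag{S5}$$

## S2. Constant phase shift

On $L^2(\mathbb R,d\xi)$, define

$$O_c=\cos\pi\nu+\frac{\sin\pi\nu}{\pi}\,\mathrm P\frac1{\xi-\xi'} .$$

The corresponding rapidity kernels are

$$M_c=\cos\pi\nu+\mathrm P\frac{\sin\pi\nu}{2\pi\sinh\frac{\beta-\beta'}2},\qquad L_c=\frac{\sin\pi\nu}{2\pi\cosh\frac{\beta+\beta'}2}.$$

For $|\mathrm{Re}\,p|<1/2$, elementary integrals give

$$M_c\,e^{p\beta}=\frac{\cos\pi(p+\nu)}{\cos\pi p}\,e^{p\beta},\qquad \int\frac{e^{pt}\,dt}{2\pi\cosh(t/2)}=\frac1{\cos\pi p}. \tag{S6}$$

Set $\kappa=\nu/2$. The multiplier in (S6) has modulus one on the line $\mathrm{Re}\,p=-\kappa$. Hence

$$U_\Delta=e^{\kappa\beta}M_c\,e^{-\kappa\beta}\quad\text{is orthogonal for all }|\nu|<1. \tag{S7}$$

On the same line,

$$\int e^{-p\beta}R_\nu(\beta,\beta')\,d\beta=\frac{e^{p\beta'}\sin\pi\nu}{\cos\pi(p+\nu)} .$$

Multiplying this by the multiplier of $M_c$ gives the transform of $L_c$. Transposition of $M_c$ reverses the sign of $\nu$. With the inverse defined through (S7), we conclude that

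$$M_c^{-1}L_c=R_\nu,\qquad L_cM_c^{-1}=-R_{-\nu}. \tag{S8}$$

## S3. Comparison with the true potential

Let $\rho=\min(1,|\xi|)$ and $\langle\xi\rangle=\max(1,|\xi|)$. Fix $\lambda$ with $|\kappa|+\varepsilon<\lambda<1/2$, and put $m_\sigma=\rho^{-\lambda}\langle\xi\rangle^\sigma$. Extend $a$, $a'$, and the block (S1) by zero to $\xi<-1$. Let $\Gamma$ be this block minus $O_c$.

For $|\sigma|<1/2$, the Hilbert transform remains bounded after conjugation by $|\xi|^\sigma$ or by $\langle\xi\rangle^\sigma$ [18].

**Lemma 2.** *The operator $m_\sigma\Gamma m_{-\sigma}$ is bounded for $|\sigma|<1/2$.*

*Proof.* Split both variables at $|\xi|=1/4$ and $|\xi|=1/2$. Every block falls into one of three cases.

(i) Both moduli are below $1/2$. Here $\Gamma$ is the sum of an $O(\xi)$ multiplier, an $O(\xi)$ multiplier times the Hilbert transform, and a bounded kernel. The first two terms stay bounded after weighting because $1-\lambda\ge\lambda$. The third is Hilbert–Schmidt because $\lambda<1/2$.

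(ii) One modulus is below $1/4$ and the other is above $1/2$. The kernel is bounded by $C/\max(|\xi|,|\xi'|)$, so the weighted block is Hilbert–Schmidt.

(iii) Both moduli exceed $1/4$. The weights are then comparable to $\langle\xi\rangle^{\pm\sigma}$. The operator $O_c$ is bounded with these weights. So is $O$, by interpolation, because $h$ and $h_0$ have the same domain. ∎

Call the continuum states with $\xi<0$ and the filled orbitals *holes*, and all other states *particles*. Let $O_{hh}$ and $O_{pp}$ be the corresponding diagonal blocks of $O$.

**Definition.** The branch is *regular* if $|\xi|^{-\kappa}O_{hh}|\xi|^{\kappa}$ is invertible.

Regularity implies that $|\xi|^\kappa O_{pp}|\xi|^{-\kappa}$ is invertible as well. Indeed, Lemma 2 shows that $|\xi|^\kappa O|\xi|^{-\kappa}$ is bounded, with bounded inverse $|\xi|^\kappa O^\top|\xi|^{-\kappa}$. One diagonal block of an invertible operator is invertible exactly when the complementary block of its inverse is. That block is the transpose of the operator in the definition.

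Let $W=e^{\kappa\beta}$, with the sign of $\beta_b$ reversed on empty orbitals. Write $\hat X=WXW^{-1}$.

To place all operators on $L^2(\mathbb R)$, embed the bound orbitals in the unused space $\mathcal N=L^2(-\infty,-1)$. Extend $\hat M$ by a fixed isometry $J$ from their orthogonal complement in $\mathcal N$ onto $\mathcal N$. Extend $L$ by zero.

**Lemma 3.** *As $\Delta\to0$, we have $\hat M=U_\Delta+\rho^\varepsilon Q_\Delta\rho^\varepsilon$ with $Q_\Delta$ convergent in norm. For a regular branch, $\hat M^{-1}$ exists and is uniformly bounded for small $\Delta$.*

*Proof.* We work in the variable $\xi$. For $\sigma=\pm\kappa$, set

$$p_\sigma=u\left(\tfrac{E+\xi}2\right)^\sigma,\qquad q_\sigma=v\left(\tfrac{E-\xi}2\right)^\sigma .$$

The powers of $\Delta$ in $W$ cancel, and

$$U_\Delta=p_\kappa O_cp_{-\kappa}+q_{-\kappa}O_cq_\kappa,$$

$$\hat M-U_\Delta=p_\kappa\Gamma p_{-\kappa}+q_{-\kappa}\Gamma q_\kappa+J+\text{bound columns}.$$

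The bound columns are

$$[p_\kappa\,p_{-\kappa}(\xi_b)+q_{-\kappa}\,q_\kappa(\xi_b)]\,O_b\quad\text{(filled)},$$

$$[p_\kappa\,q_{-\kappa}(\xi_b)-q_{-\kappa}\,p_\kappa(\xi_b)]\,O_b\quad\text{(empty)}.$$

These formulas also make sense at $\Delta=0$, where $p_\sigma=|\xi|^\sigma1_{\xi>0}$ and $q_\sigma=|\xi|^\sigma1_{\xi<0}$. The functions $p_\sigma/\langle\xi\rangle^\sigma$ converge uniformly on every set $|\xi|\ge\eta>0$. Since $p_\sigma\le E^\sigma$, we also have

$$\rho^{-\varepsilon}p_\sigma/m_\sigma\le C\rho^{\lambda-\varepsilon-|\kappa|},$$

which vanishes at $\xi=0$. Hence $\rho^{-\varepsilon}p_\sigma/m_\sigma$ converges uniformly on $\mathbb R$. The same holds for $q_\sigma$. Lemma 2 and $m_\sigma O_b\in L^2$ now give $Q_\Delta\to Q_0$.

The operator $U_0$ is orthogonal. In the variables $\ln\xi$ and $-\ln|\xi|$ on the two half-lines, it consists of two copies of the convolution (S7). Furthermore, $U_\Delta\to U_0$ in norm when both variables are restricted to $|\xi|\ge\eta$. The remaining part of $\rho^\varepsilon(U_\Delta-U_0)\rho^\varepsilon$ has norm at most $4\eta^\varepsilon$. Therefore

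$$1+Q_\Delta\rho^\varepsilon U_\Delta^\top\rho^\varepsilon\longrightarrow1+Q_0\rho^\varepsilon U_0^\top\rho^\varepsilon \tag{S9}$$

in norm.

Now write $\hat M=U_\Delta(1+XY)$, with $X=U_\Delta^\top\rho^\varepsilon$ and $Y=Q_\Delta\rho^\varepsilon$. The operator in (S9) is $1+YX$. It is invertible exactly when $1+XY$ is, and then

$$(1+XY)^{-1}=1-X(1+YX)^{-1}Y .$$

At $\Delta=0$,

$$\hat M=|\xi|^\kappa O_{pp}|\xi|^{-\kappa}\oplus|\xi|^{-\kappa}O_{hh}|\xi|^\kappa\oplus J,$$

which is invertible by regularity. The claim follows from (S9). ∎

We can now remove the weights at fixed $\Delta$. On the physical space, $W^{-1}$ is bounded if $\kappa\ge0$, and $W$ is bounded if $\kappa\le0$. Invertibility of $\hat M$ implies that $M$ has dense range in the first case and is injective in the second. Since $M$ is Fredholm of index zero, it is invertible, and $W$ intertwines the two inverses.

If $X$ and $\hat X$ are both trace class, they have the same trace and Fredholm determinant. To see this, compress both to $|\beta|\le N$, where they are similar, and let $N\to\infty$.

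## S4. Quasiparticle weight and Ramsey signal

**Lemma 4.** *Let the branch be regular, and let $f$ be a multiplier with $|f|\le Ce^{-|\beta|}$. Then, in trace norm,*

$$\widehat{M^{-1}Lf}=\widehat{R_\nu f}+O(\Delta^\varepsilon),\qquad \widehat{fLM^{-1}}=-\widehat{fR_{-\nu}}+O(\Delta^\varepsilon).$$

*Proof.* By (S8), the two error terms are

$$\hat M^{-1}\left[\widehat{Lf}-\widehat{L_cf}-\rho^\varepsilon Q_\Delta\,\rho^\varepsilon\widehat{R_\nu f}\right],$$

$$\left[\widehat{fL}-\widehat{fL_c}+\widehat{fR_{-\nu}}\,\rho^\varepsilon\,Q_\Delta\rho^\varepsilon\right]\hat M^{-1}.$$

By Lemma 3, it suffices to estimate the terms in brackets.

Up to constants and the common denominator $\cosh\frac{\beta+\beta'}2$, the continuum kernels of $\widehat{Lf}-\widehat{L_cf}$ and $\rho^\varepsilon\widehat{R_\nu f}$ are

$$e^{\kappa(\beta+\beta')}\,[K(\xi,\xi')-K(0,0)]\,e^{-\nu\beta'}f(\beta'),\qquad e^{-\kappa(\beta+\beta')}\rho(\xi)^\varepsilon e^{-\nu\beta'}f(\beta').$$

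Decompose

$$K(\xi,\xi')-K(0,0)=\langle a(\xi)-a(0),a'(\xi')\rangle+\langle a(0),a'(\xi')-a'(0)\rangle .$$

Each difference of vectors has norm at most $C\rho^\varepsilon\le C\Delta^\varepsilon e^{\varepsilon|\beta|}$ in its own variable. Also $|e^{\pm\nu\beta}f|\le Ce^{-5\varepsilon|\beta|}$ and $|\kappa|+2\varepsilon<1/2$. Lemma 1 therefore bounds both trace norms by $C\Delta^\varepsilon$. It also shows that $\widehat{R_\nu f}$ is trace class.

The kernels in the second bracket have the same form, with $\beta\leftrightarrow\beta'$ and $\nu\to-\nu$.

For the bound columns, we have $W_b^{-1}=O(\Delta^{-|\kappa|})$, $f_b=O(\Delta)$, and $\|WO_b\|=O(\Delta^{-|\kappa|})$. Since $O_b$ is bounded,

$$\|fWO_b\|^2\le C\Delta\int e^{-2(1-|\kappa|)|\beta|}\cosh\beta\,d\beta=O(\Delta).$$

These columns thus contribute $O(\Delta^{1-2|\kappa|})$ to the first bracket and $O(\Delta^{1/2-|\kappa|})$ to the second. Both are $O(\Delta^\varepsilon)$. ∎

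**Proof of Eq. (4).** Let a dot denote $\Delta\partial_\Delta$ at fixed $\xi$, and put $g=\sinh\beta/\cosh^2\beta$. Then $\dot u=-gv/2$ and $\dot v=gu/2$, also on empty orbitals. It follows that

$$\dot M=\tfrac12(gL-Lg),$$

which is trace class. Equation (S4) and Lemma 4 give

$$\begin{aligned}\Delta\partial_\Delta\ln z_B&=\mathrm{Tr}(gLM^{-1})-\mathrm{Tr}(M^{-1}Lg)\\&=\frac{\sin\pi\nu}{\pi}\int\frac{\sinh\beta\,\sinh2\nu\beta}{\cosh^3\beta}\,d\beta+O(\Delta^\varepsilon).\end{aligned}$$

Integration by parts turns the integral into

$$\nu\int\frac{\cosh2\nu\beta}{\cosh^2\beta}\,d\beta=\frac{2\pi\nu^2}{\sin\pi\nu}.$$

Hence $\Delta\partial_\Delta\ln z_B=2\nu^2+O(\Delta^\varepsilon)$. The error is integrable against $d\Delta/\Delta$ at zero, which proves Eq. (4) with $C_B>0$. ∎

**Proof of Eqs. (5) and (6).** Apply Lemma 4 with $f=w$ and $\tau=s/\Delta$. Fredholm determinants are locally Lipschitz in trace norm, and the weights cancel in every term of the Fredholm series. Thus

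$$d_B=d_\nu(s)+O(\Delta^\varepsilon),$$

and (S4) gives Eq. (5).

Filling one orbital raises $\nu$ by one. Equation (S5) therefore gives Eq. (6) with an absolute value on the right. This limit is the Laplace transform of a positive measure [20], so it vanishes either everywhere or nowhere.

At large $s$, the sign is determined by the term linear in $w=e^{-s\cosh\beta}$:

$$2\,\mathrm{Im}(\bar d_\nu d_{\nu+1})=\frac{2|\sin\pi\nu|}{\pi}\int e^{-(2\nu+1)\beta-s\cosh\beta}\,d\beta+O(w^3). \tag{S10}$$

Here we evaluated $2\int[R_{\nu+1}(\beta,\beta)-R_\nu(\beta,\beta)]\,w\,d\beta$. This term is positive, so the absolute value can be dropped. ∎

## S5. Regular branches

Rescale $\xi=\mu\zeta$ with $\zeta\in(-1,0)$. Let $\mathcal H_\gamma=\{f:|\zeta|^{-\gamma}f\in L^2\}$, and let $P$ be the continuum block of $O_{hh}$.

We use the index theorem for singular integral operators on an interval [19] in the following form. Suppose that $\vartheta$ is real and continuous, with $\vartheta(-1)=n\pi$ and $\vartheta(0)=\pi\nu$. If $|\gamma|<1/2$ and $|\nu-\gamma|<1/2$, then

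$$\cos\vartheta(\zeta)+\frac{\sin\vartheta(\zeta)}\pi\,\mathrm P\frac1{\zeta-\zeta'}$$

is Fredholm on $\mathcal H_\gamma$ with index $-n$.

The operator $P$ differs from this one by a compact operator, because $K$ is Hölder continuous and is smooth at the Fermi level. By Levinson's theorem, $n$ is the number of filled orbitals. Their columns raise the index of $O_{hh}$ to zero. The spaces $\mathcal H_\gamma$ are nested and the indices agree, so invertibility is the same for all admissible $\gamma$. These include $\gamma=\kappa$.

With $\gamma$ fixed locally, $O_{hh}$ depends analytically on $\mu>0$. The analytic Fredholm theorem shows that it is either singular on all of $(0,\mu_*)$ or singular only at isolated points. It remains to prove regularity for small $\mu$. In that limit $K=O(\sqrt\mu)$, and $P=1+O(\sqrt\mu)$ on $L^2$, up to an overall sign.

*Atomic branch.* Here $\nu\to0$, so $\gamma=0$ is admissible and $O_{hh}=P$ is invertible.

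*Trimer branch.* Here $\nu\to1^-$. On $\mathcal H_\kappa\subset L^2$, the operator $P$ is injective and has index $-1$. Hence there is a nonzero $y\in\mathcal H_{-\kappa}\subset L^1$ with $P^\top y=0$.

Put $\chi=\zeta y\in L^2$. Multiplying $(P^\top y)(\zeta')=0$ by $\zeta'$ gives

$$(P^\top\chi)(\zeta')+\int\frac{K(\zeta,\zeta')-K(0,\zeta')}{\zeta}\,\chi(\zeta)\,d\zeta=-K(0,\zeta')\int y .$$

The second kernel is uniformly $O(\sqrt\mu)$, so $\|\chi\|\le C\sqrt\mu\,|\int y|$. In particular $\int y\ne0$, and we normalize it to one.

Up to a nonzero factor,

$$O_b(\zeta)=(1+\zeta)^{\ell/2+1/4}[c_b+O(\mu)],\qquad c_b=\int r^{\ell+1}\psi_b\,dr .$$

The derivative of the square bracket is also $O(\mu)$. The deepest orbital has no node, so $c_b\neq0$. Consequently,

$$\int yO_b=O_b(0)+\int\chi\,\frac{O_b(\zeta)-O_b(0)}\zeta\,d\zeta=c_b+O(\sqrt\mu)\ne0 .$$

If $Pf+cO_b=0$, pairing with $y$ gives $c=0$, and then $f=0$. Thus $O_{hh}$ is injective. Since its index is zero, it is invertible. This proves the proposition. ∎

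## S6. Partial-wave sum and peak structure

We first show that high partial waves are uniformly negligible.

The three-dimensional operators $|V|^{1/2}(-\nabla^2-k^2-i0)^{-1}|V|^{1/2}$ are compact and norm continuous in $k\ge0$, and they tend to zero as $k\to\infty$. Their restrictions to $\ell>\ell_0$ are therefore uniformly small for large $\ell_0$. These channels have no bound states, and the Lippmann–Schwinger equation gives $\|a'_\ell\|\le2\|a_\ell\|$.

We have

$$\|a_\ell(\xi)\|^2=\tfrac12\int r|V|\,J_{\ell+1/2}^2(kr)\,dr,\qquad \sum_\ell(2\ell+1)\|a_\ell(\xi)\|^2=\frac k\pi\int r^2|V|\,dr .$$

The first formula shows that $\eta=\sup_{\ell>\ell_0,\,\xi}\|a_\ell(\xi)\|^2$ tends to zero as $\ell_0\to\infty$. The second then gives

$$\sum_{\ell>\ell_0}(2\ell+1)K_\ell(\xi,\xi')^2\le C\eta k' .$$

By (S3), $\|L_\ell\|\le2\pi\eta\le1/2$ for large $\ell_0$. For these channels, (S4) yields

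$$0\le-\ln z_\ell\le2\|L_\ell\|_{\rm HS}^2,\qquad 0\le\ln(S_\ell/z_\ell)\le2\|L_\ell w^{1/2}\|_{\rm HS}^2 .$$

The integral of $\cosh^{-2}\frac{\beta+\beta'}2$ over physical $\beta$ is at most $C/\langle\xi'\rangle$. After summation with the multiplicities $2\ell+1$, the two bounds become

$$C\eta\int\frac{k'\,d\beta'}{\langle\xi'\rangle}=O\!\left(\eta\ln\frac1\Delta\right),\qquad C\eta\int e^{-s\cosh\beta'}d\beta'=O(\eta).$$

The first bound also shows that the full operator $L$ is Hilbert–Schmidt. Apply the theorem to the channels $\ell\le\ell_0$, let $\Delta\to0$, and then let $\ell_0\to\infty$. This proves Eq. (7).

Pointwise convergence of Laplace transforms of positive measures implies convergence of their distribution functions at continuity points [20]. A term of order $w^n$ in the limiting Fredholm series is supported at energies of at least $n\Delta$.

Below $3\Delta$, the dimer branch is therefore given by the term displayed in (S10). Combine the contributions of $\pm\beta$ and use $d\omega=\Delta\sinh\beta\,d\beta$. Multiplication by $2\pi(2\ell+1)Z_A\sqrt{z_T/z_A}$ gives Eq. (9).

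Below $4\Delta$, the atomic branch is given by the first two terms of

$$|d_\nu|^2=1+\iint R_\nu(\beta,\beta')^2\,e^{-s(\cosh\beta+\cosh\beta')}\,d\beta\,d\beta'+O(w^4).$$

Substitute $\beta=\sigma+t$ and $\beta'=\sigma-t$, with Jacobian $2$, and use

$$\int\delta(\Omega-2\Delta\cosh\sigma\cosh t)\,dt=\frac2{\sqrt{\Omega^2-4\Delta^2\cosh^2\sigma}}$$

for $2\Delta\cosh\sigma<\Omega$. Summing over channels and multiplying by $2\pi Z_A$ gives Eq. (10). ∎
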